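\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand\E{\mathbb{E}}
\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\X{\mathcal{X}}
\newcommand\W{\mathcal{W}}
\newcommand\var{\mathsf{var}}
\newcommand\eps{\varepsilon}
\newcommand\norm[1]{\|#1\|}
\newcommand\inner[2]{\langle #1,#2\rangle}
\newcommand\fr[1]{[\![#1]\!]}
\newcommand\sqbinom[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{An Optimal FKN Theorem for the Grassmann Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a Boolean function on the $\ell$-dimensional subspaces of $\F_2^n$, where $2\le\ell\le n-2$, and let $\Delta$ be its squared distance from the degree $1$ functions. We prove that $f$ or $1-f$ is within squared distance $2\Delta+O(\Delta^2)$ of a sum of indicators of points and hyperplanes. The constant $2$ and the order of the second term are both optimal. This sharpens a qualitative theorem of Filmus, Li and Minzer, and we also find the optimal constant in their bound on the variance of $f$. We then remove the assumption that $f$ is Boolean: over every field $\F_q$ and in all dimensions, an integer-valued function with $\Delta\le q^{-K}$, for an absolute constant $K$, is within $2\Delta+O(q^2\Delta^2)$ of an integer-valued function of degree $1$.
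\end{abstract}

\section{Introduction}
Friedgut, Kalai and Naor~\cite{FKN} showed that a $0/1$-valued function on the cube at squared distance $\Delta$ from degree $1$ is $O(\Delta)$-close to a function of at most one coordinate. The bound was later sharpened to $\Delta+O(\Delta^2\log(1/\Delta))$~\cite{JOW,OD}, and there are versions for the slice~\cite{Fil16,KK} and the symmetric group~\cite{Fil21}. For the Grassmann scheme, whose expansion underlies the $2$-to-$2$ Games Theorem~\cite{DKKMS,KMS}, such a theorem was proved recently by Filmus, Li and Minzer~\cite{FLM}. In this paper we determine the optimal constants in their theorem, and extend it to unbounded integer-valued functions.

\subsection{The Degree Decomposition}
Let $V=\F_q^n$, and let $\sqbinom V\ell$ be the set of its $\ell$-dimensional subspaces, with the uniform measure. We write $\norm\cdot$ for the $L_2$ norm. A \emph{zoom} is a point (a $1$-dimensional subspace) $x$ or a hyperplane $W$. Put
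\[
\xi_x(L)=1_{x\subseteq L},\qquad \xi_W(L)=1_{L\subseteq W},\qquad g_T=\sum_{i\in T}\xi_i\quad\text{for a set $T$ of zooms}.
\]
The space $J_{\le1}$ of \emph{degree $1$} functions is the span of the $\xi_x$. It contains the constants and is also the span of the $\xi_W$. Let $P$ be the orthogonal projection onto it, and define
\[
\Delta(f)=\norm{f-Pf}^2,\qquad \mu_i(f)=\E[f\mid\xi_i=1].
\]

Boolean functions with $\Delta(f)=0$ were classified by Filmus and Ihringer~\cite{FI19} for $q=2$ and by Ihringer~\cite{Ihr} in general; see~\cite{Fil26} for an exposition.

\begin{thm}[\cite{FI19,Ihr}]\label{thm:exact}
For every $q$ there is $n_q$, with $n_2=4$, such that the following holds if $\ell,n-\ell\ge2$ and $n\ge n_q$. Up to replacing $f$ by $1-f$, each Boolean $f\in J_{\le1}$ is one of $0$, $\xi_x$, $\xi_W$, or $\xi_x+\xi_W$ with $x\not\subseteq W$.
\end{thm}

Some condition on $n$ is needed, since there are other examples for $n=4$ and odd $q$~\cite{BD}. Boolean functions of exact degree $d$ are described in~\cite{FI26}. The stability result that we improve is the following.

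\begin{thm}[{\cite[Theorem 1.3]{FLM}}]\label{thm:FLM}
Let $q=2$ and $\delta>0$. Suppose that $\eps>0$ is small enough and $\ell,n-\ell$ are large enough in terms of $\delta$. If $f$ is Boolean and $\Delta(f)\le\eps\var(f)$, then $\var(f)\le\delta$, and $f$ or $1-f$ is within squared distance $\delta\var(f)$ of some $g_T$. Moreover $\norm{g_T-\min(g_T,1)}^2=O(\var(f)^2)$.
\end{thm}

The proof in~\cite{FLM}, which its authors note extends to other fields, takes $\eps$ smaller than any power of $\delta$. They raise the possibility that $\delta=O(\eps)$, and leave open the case of small $\ell$ or $n-\ell$.

\subsection{Main Results}
Throughout, $c,C>0$ and the constants in $O(\cdot)$ are absolute unless we say otherwise.

\begin{thm}\label{thm:main}
For every $q$ there is $C_q$ such that the following holds if $\ell,n-\ell\ge2$ and $n\ge n_q$. For every $f\colon\sqbinom V\ell\to\{0,1\}$ there is a set $T$ of zooms such that, possibly after replacing $f$ by $1-f$,
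\[
\norm{f-g_T}^2\le2\Delta(f)+C_q\,\Delta(f)^2 .
\]
Moreover $\norm{g_T-\min(g_T,1)}^2=O(q\var(f)^2)$. If $\E[f]\le cq^{-2}$, then we can take $C_q=O(q^2)$ and drop the assumption $n\ge n_q$.
\end{thm}

Thus over $\F_2$ the distance bound of Theorem~\ref{thm:FLM} holds with $\delta=2\eps+O(\eps^2\var(f))$, for all $\eps$ and all $2\le\ell\le n-2$. For its variance bound the right value is $\delta\approx4\eps$.

\begin{thm}\label{thm:var}
Fix $q$ and let $\rho=q^{-\min(\ell,n-\ell)}$. If $f$ is Boolean and $\Delta(f)\le\eps\var(f)$, then
\[
\var(f)\le(4+o(1))(\eps+\rho),
\]
where $o(1)\to0$ as $\eps+\rho\to0$.
\end{thm}

Our next theorem assumes nothing about the dimensions, the range or the variance of $f$. Let $\Lambda$ be the lattice of integer-valued functions in $J_{\le1}$. It contains the $g_T$ and the exceptional functions of~\cite{BD}. For $q=2$ and even $\ell$ it also contains the Gauss sums $2^{-\ell/2}\sum_{v\in L}(-1)^{Q(v)}$ of quadratic forms $Q$.

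\begin{thm}\label{thm:int}
There is an absolute constant $K$ such that the following holds for all $q$ and all $0<\ell<n$. If $f\colon\sqbinom V\ell\to\Z$ satisfies $\Delta(f)\le q^{-K}$, then some $g\in\Lambda$ satisfies
\[
\norm{f-g}^2\le2\Delta(f)+Cq^2\Delta(f)^2 .
\]
\end{thm}

All three theorems rest on a level-$1$ inequality with an exact leading term.

\begin{thm}\label{thm:level}
Let $\ell,n-\ell\ge2$ and $0<\eta\le1$. If $e\colon\sqbinom V\ell\to\Z$ satisfies $|\mu_i(e)|\le\eta$ for all zooms $i$, then
\[
\norm{Pe}^2\le\eta\norm e^2+Cq^2\eta^{-5}\norm e^4 .
\]
\end{thm}

For Boolean $e$ of small measure, this replaces the factor $O(\eta^{1/4})$ that~\cite{FLM} derives from~\cite{KMS} by $\eta+o(1)$. Earlier inequalities of this type appear in~\cite{DKKMS,EKL}.

\begin{prop}\label{prop:tight}
For every $q$, none of the following can be decreased: the constant $2$ in Theorems~\ref{thm:main} and~\ref{thm:int}, the constant $4$ in Theorem~\ref{thm:var}, and the coefficient $\eta$ in Theorem~\ref{thm:level}. Also, $C_q\Delta(f)^2$ in Theorem~\ref{thm:main} cannot be replaced by $o(\Delta(f)^2)$.
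\end{prop}

So the sharp bound differs from the one on the cube: the leading constant is $2$ rather than $1$, and there is no logarithm.

\subsection{Proof Overview}
Let $g$ be the best approximation to $f$ of the desired form, and put $e=f-g$ and $D=\norm e^2$. Adding or subtracting a $\xi_i$ does not improve $g$, which essentially forces $|\mu_i(e)|\le1/2$ for all $i$. Theorem~\ref{thm:level} then gives
\[
D=\Delta(f)+\norm{Pe}^2\le\Delta(f)+D/2+O(q^2D^2).
\]
This is the desired bound, provided that $D$ is already known to be small. Sharpening a rough approximation by a level inequality is a known scheme on the cube and the slice~\cite{JOW,OD,KK}.

For Boolean $f$ we show that $D$ is small by the dimension reduction of~\cite{FLM}, together with a Fourier argument for bounded $\ell$.

For integer-valued $f$ there is no classification to reduce to. We instead move $Pf$ towards $\Lambda$ in steps, each of which halves its mean square distance to the integers. Repeated correction on zooms follows Kaufman and Minzer's analysis of Reed--Muller testing~\cite{KM}. What makes it work here is a linear relation among $O(q^{12})$ distant subspaces, combined with a spectral bound for the $3/2$ power of the fractional part.

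\section{Preliminaries}
From now on $m=n-\ell$ and $\ell,m\ge2$. Duality $L\mapsto L^\perp$ exchanges $\ell$ with $m$ and points with hyperplanes, and preserves $J_{\le1}$. Write $w_i=\E[\xi_i]$, $w(T)=\sum_{i\in T}w_i$ and $[k]=(q^k-1)/(q-1)$. For points $x\ne y$ and hyperplanes $W\ne W'$ let
\[
p=w_x=\frac{[\ell]}{[n]},\quad p'=\mu_x(\xi_y)=\frac{[\ell-1]}{[n-1]},\qquad
r=w_W=\frac{[m]}{[n]},\quad r'=\mu_W(\xi_{W'})=\frac{[m-1]}{[n-1]}.
\]
Then $p\le q^{-m}$ and $\frac23p\le(1-1/[\ell])p\le p'\le p$, and dually for $r,r'$. Also $\mu_x(\xi_W)\le[m]/[n-1]\le\min(q^{1-\ell},(q+1)r)$. It follows that for zooms $i\ne j$ and every set $S$ of zooms,
\begin{equation}\label{eq:pairs}
\mu_i(\xi_j)\le2qw_j,\qquad \E[g_S(g_S-1)]\le2q\,w(S)^2 .
\end{equation}
Note that $\mu_i(Pf)=\mu_i(f)$, because $\xi_i\in J_{\le1}$.

\begin{claim}\label{claim:link}
If $h\in J_{\le1}$, then $\var(h\mid\xi_i=1)\le2q\var(h)$ for every zoom $i$.
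\end{claim}
\begin{proof}
By duality let $i=x$ be a point. Write $h=\E[h]+\sum_Wd_W\xi_W$ with $\sum d_W=0$. Then $\var(h)=r(1-r')\sum d_W^2\ge\frac34r\sum d_W^2$. Given $x\subseteq L$, only the $\xi_W$ with $x\subseteq W$ can be nonzero. They have mean at most $(q+1)r$, and all their pairwise covariances are equal and nonpositive. So the conditional variance is at most $(q+1)r\sum d_W^2\le2q\var(h)$.
\end{proof}

The next lemma is a degree $1$ case of global hypercontractivity~\cite{KMS,EKL}. We prove it in Appendix~\ref{sec:fourth} in the form that we need.

\begin{lemma}\label{lem:fourth}
If $h\in J_{\le1}$ and $|\mu_i(h)|\le\tau$ for all zooms $i$, then $\E[h^4]\le C(\tau^2\norm h^2+q^2\norm h^4)$.
\end{lemma}

The \emph{distance} between $L$ and $L'$ is $\ell-\dim(L\cap L')$, and the pairs at distance $1$ are the edges of the Grassmann graph. Let $\mathrm A_d$ be the operator that averages over the subspaces at distance $d$. Let $\mathrm U_d$ be the operator of the walk that passes to a random $(\ell-d)$-dimensional subspace $I\subseteq L$ and then to a random $L'\supseteq I$. These operators are symmetric. They share the eigenspaces $J_{=j}$, $0\le j\le\min(\ell,m)$, and $J_{\le1}=J_{=0}\oplus J_{=1}$.

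\begin{fact}[see \cite{FW} and {\cite[Chapter 9]{GM}}]\label{fact:eig}
The eigenvalue of $\mathrm U_d$ on $J_{=j}$ is $0$ if $j>\ell-d$. Otherwise it is
\[
\prod_{s=0}^{j-1}\frac{q^d[\ell-d-s][m-s]}{[\ell-s][m+d-s]}\le q^{-jd}.
\]
\end{fact}

This holds for all $0<\ell<n$. Since $\mathrm U_1$ is a convex combination of $\mathrm A_1$ and the identity, the second eigenvalue of $\mathrm A_1$ is at most $1/2$. So for a random edge $(L,L')$ and any complex-valued $h$,
\begin{equation}\label{eq:poincare}
\var(h)\le\E|h(L)-h(L')|^2 .
\end{equation}

\section{Proof of Main Results}
\subsection{The Level-1 Inequality}
We prove a slightly stronger form of Theorem~\ref{thm:level}.

\begin{lemma}\label{lem:level}
Let $e,\eta$ be as in Theorem~\ref{thm:level} and let $D=\norm e^2$. There is a set $S$ of zooms with $w(S)=O(\eta^{-3}D)$ such that $D_0=\E[e^21_{g_S=0}]$ satisfies
\[
\norm{Pe}^2\le\eta D-\tfrac12\eta D_0+O(q^2\eta^{-5}D^2).
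\]
\end{lemma}
\begin{proof}
Let $\tau^2=c_0\eta^3$ for a small absolute constant $c_0$. We may assume $D\le c_0\eta^5/(8q^2)$, since otherwise $S=\emptyset$ works. Among all decompositions
\[
Pe=Y+R,\qquad Y=\sum_{i\in S}a_i\xi_i,\quad a_i\in\mathbb R,
\]
choose one that minimizes $\norm R^2+\tau^2w(S)$, and put $s=w(S)$. Comparing with $S=\emptyset$ gives $\norm R^2+\tau^2s\le D$, and in particular $qs\le1/8$. Subtracting $\mu_i(R)\xi_i$ from $R$ decreases $\norm R^2$ by $w_i\mu_i(R)^2$. Hence
\[
\mu_i(R)=0\ \text{ for }i\in S,\qquad |\mu_i(R)|\le\tau\ \text{ for all }i.
\]
So $R\perp Y$, which gives $\norm R^2=\inner eR$ and $\norm{Pe}^2=\inner eY+\norm R^2$. We bound these two terms.

For $i\in S$ we have $|\mu_i(Y)|=|\mu_i(e)|\le\eta$. By~\eqref{eq:pairs}, $a=\max|a_i|$ satisfies $a\le\eta+2qsa$, so $a\le\eta(1+4qs)$. Since $e$ is integer-valued, $|e|g_S\le e^21_{g_S\ge1}+g_S(g_S-1)$ pointwise. Therefore
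\begin{equation}\label{eq:Y}
\inner eY\le\eta(1+4qs)(D-D_0+2qs^2)\le\eta(D-D_0)+O(q\eta^{-5}D^2).
\end{equation}

To bound $\norm R^2=\E[eR]$ we split according to whether $g_S$ vanishes. By Claim~\ref{claim:link},
\[
\E[R^21_{g_S\ge1}]\le\sum_{i\in S}w_i\mu_i(R^2)\le2qs\norm R^2 .
\]
By Cauchy--Schwarz, $\E[eR1_{g_S\ge1}]\le\frac14\norm R^2+2qsD$.

Next let $\theta=\eta/4$. We have $|eR|\le\theta e^2+\theta^{-3}R^4$ pointwise. Indeed, this is clear if $e=0$ or $|R|\le\theta|e|$. Otherwise $|R|>\theta|e|\ge\theta$, and so $|eR|\le R^2/\theta\le R^4/\theta^3$. By Lemma~\ref{lem:fourth}, for small enough $c_0$,
\[
\E[eR1_{g_S=0}]\le\tfrac14\eta D_0+\tfrac14\norm R^2+O(q^2\eta^{-3}D^2).
\]
Adding the two parts gives $\norm R^2\le\frac12\eta D_0+O(q^2\eta^{-3}D^2)$. Together with~\eqref{eq:Y}, this proves the lemma.
\end{proof}

\begin{cor}\label{cor:gap}
Suppose that $e$ is integer-valued, $|\mu_i(e)|\le1/2$ for all $i$, and $\norm e^2\le cq^{-2}$. Then $\norm e^2\le2\Delta(e)+O(q^2\Delta(e)^2)$.
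\end{cor}
\begin{proof}
With $D=\norm e^2$ we have $D\le\Delta(e)+D/2+O(q^2D^2)$. For small $c$ the last term is at most $D/4$, so $D\le4\Delta(e)$. Now substitute this bound into the last term.
\end{proof}

\subsection{The Dimension Reduction Argument}
\begin{lemma}\label{lem:coarse}
Fix $q$, and consider a sequence of Boolean functions $f$ with $n\ge n_q$ and $\Delta(f)\to0$. Then the distance from $\{f,1-f\}$ to the set of functions $g_T$ tends to $0$.
\end{lemma}
\begin{proof}
We may pass to subsequences, and by duality we may assume $\ell\le m$. If $n$ is bounded, then there are finitely many functions, so eventually $\Delta(f)=0$ and Theorem~\ref{thm:exact} applies.

For subspaces $A\subseteq B$ of dimensions $\ell-a$ and $\ell+b$, the \emph{section} $\{L:A\subseteq L\subseteq B\}$ is a copy of $\sqbinom{\F_q^{a+b}}a$. Restriction to a section preserves degree $1$. Hence the average of $\Delta$ over the restrictions of $f$ to sections is at most $\Delta(f)$. Fix $a,b\ge2$ with $a+b\ge n_q$. A section carries finitely many Boolean functions, so with probability $1-o(1)$ the restriction of $f$ to a random section is one of those in Theorem~\ref{thm:exact}.

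\emph{The case $\ell\to\infty$.} Here we argue as in~\cite{FLM}. Take $a=b$. The functions in Theorem~\ref{thm:exact} differ from a constant with probability at most $2q^{-a}$. A random edge of a random section is a random edge, so~\eqref{eq:poincare} gives $\var(f)\le4q^{-a}+o(1)$. As $a$ is arbitrary, $\var(f)\to0$, and $T=\emptyset$ works.

\emph{The case of fixed $\ell$ and $n\to\infty$.} Take $a=\ell$, and let $b\to\infty$ slowly enough. Points then have weight $o(1)$ in $B$. So with probability $1-o(1)$, the restriction of $f$ is $o(1)$-close to $0$, $1$, $\xi_W$ or $1-\xi_W$, for some hyperplane $W$ of $B$.

Define $F\colon V^\ell\to\{0,1\}$ by $F(M)=f(\mathsf{span}(M))$ on independent tuples and $F(M)=0$ otherwise. If $M,M'$ are independent and uniform in $B^\ell$ for a random $B$, then $(M,M')$ is $o(1)$-close to uniform on $V^\ell\times V^\ell$ in total variation. In particular, the mean of $F$ on $B^\ell$ has variance $o(1)$.

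Put $\nu=q^{-\ell}\le1/4$. Passing to a subsequence, and to $1-f$ if needed, we get $\E[f]\to0$ or $\E[f]\to\nu$. In the first case we are done. In the second, for most $B$ the function $F$ is $o(1)$-close on $B^\ell$ to the indicator of a subgroup $W^\ell$ of density $\nu$.

The Fourier coefficients $\widehat F(\alpha)$, $\alpha\in(V^*)^\ell$, are real since $F$ is even. They satisfy
\[
\sum_\alpha\widehat F(\alpha)^3=\E[F(M)F(M')F(M+M')]=\nu^2+o(1),\qquad
\sum_\alpha\widehat F(\alpha)^2=\widehat F(0)=\nu+o(1).
\]
So some $\alpha\ne0$ has $\widehat F(\alpha)\ge(\nu^2-\nu^3)/(\nu-\nu^2)-o(1)=\nu-o(1)$.

Now $\widehat F$ is constant on $\mathrm{GL}_\ell$-orbits. If $\alpha$ had rank at least $2$, its orbit would have size at least $(q^\ell-1)(q^\ell-q)\ge3/(2\nu)$, contradicting Parseval. Hence $\alpha=(v_1\phi,\dots,v_\ell\phi)$ for a nonzero $\phi\in V^*$. For the hyperplane $H=\ker\phi$ we get
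\[
\E[F\mid M\in H^\ell]=\sum_{v\in\F_q^\ell}\widehat F(v_1\phi,\dots,v_\ell\phi)\ge1-o(1).
\]
Since $\E[f]=w_H+o(1)$, it follows that $\norm{f-\xi_H}\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We begin with a bound on the size of $T$. Write $T=\X\cup\W$, where $\X$ consists of points and $\W$ of hyperplanes. Let $g=g_T$ and $D=\norm{f-g}^2$. Since $f$ is Boolean,
\begin{equation}\label{eq:overlap}
|\X|(|\X|-1)pp'+|\W|(|\W|-1)rr'\le\E[g(g-1)]\le2\norm{(g-1)_+}^2\le2D .
\end{equation}
Consequently,
\begin{equation}\label{eq:size}
|\X|\le1\ \text{ or }\ w(\X)\le3\sqrt D,\qquad\text{and}\qquad |\W|\le1\ \text{ or }\ w(\W)\le3\sqrt D .
\end{equation}

Now let $T$ minimize $D$, and put $e=f-g$, so that $\Delta(e)=\Delta(f)$. Then $D\le\E[f]$ and $w(T)\le\E[f]+D\le2\E[f]$. If $i\in T$, then $e\le0$ whenever $\xi_i=1$, and removing $i$ from $T$ does not decrease $D$. If $i\notin T$, then adding $i$ does not decrease $D$. This gives
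\begin{equation}\label{eq:toggle}
-\tfrac12\le\mu_i(e)\le0\quad(i\in T),\qquad -\mu_i(g)\le\mu_i(e)\le\tfrac12\quad(i\notin T).
\end{equation}
If $\E[f]\le cq^{-2}$, then $\mu_i(g)\le2qw(T)\le1/2$ for $i\notin T$. Corollary~\ref{cor:gap} then gives the last assertion of the theorem.

In general, replace $f$ by $1-f$ if this makes $D$ smaller, so that $D\le1/2$. By increasing $C_q$ we may assume that $\Delta(f)$ is small in terms of $q$, and then so is $D$ by Lemma~\ref{lem:coarse}. We may also assume that $n$ is large in terms of $q$. Indeed, bounded $n$ accounts for finitely many functions, and those with $\Delta(f)=0$ have $D=0$. Finally, assume $\ell\le m$ by duality. Then $p$ is small, so $\lambda=w(\X)$ is small by~\eqref{eq:size}.

If $|\W|\ne1$, then $w(T)$ is small, and so $\mu_i(g)\le1/2$ for all $i\notin T$. If $|\W|=1$, then
\[
\mu_i(g)\le\tfrac14+2q\lambda\ \text{ for hyperplanes }i\notin T,\qquad \mu_i(g)\le q^{1-\ell}+\lambda\ \text{ for points }i\notin T.
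\]
By~\eqref{eq:toggle}, Corollary~\ref{cor:gap} therefore applies unless $q=\ell=2$.

When $q=\ell=2$ we apply Lemma~\ref{lem:level} with $\eta=1/2+\lambda$, and obtain
\[
\norm{Pe}^2\le D/2+\lambda D-D_0/4+O(D^2).
\]
It suffices to show that $\lambda D\le D_0/4+O(D^2)$, since the proof of Corollary~\ref{cor:gap} then goes through. Here $r\ge1/5$ and $w(S)=O(D)$, so $S$ consists of points. There are three cases.
\begin{itemize}
\item If $S=\emptyset$, then $D_0=D$, and we use $\lambda\le1/4$.
\item If $|\X|\le8|S|$, then $\lambda\le8w(S)=O(D)$.
\item If $|\X|>8|S|>0$, then at least $|\X|(|\X|-1-3|S|)\ge|\X|^2/2$ ordered pairs of distinct $x,y\in\X$ have $x,y,x+y\notin S$. They span at least $|\X|^2/12$ subspaces $L$, each of measure $pp'$. On these $g\ge2$ and $g_S=0$. Hence $D_0\ge\lambda^2/18$, and $\lambda D\le\lambda^2/72+18D^2\le D_0/4+18D^2$.
\end{itemize}
This proves the distance bound.

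For the rounding assertion, which needs none of the reductions above, note that
\[
\norm{g-\min(g,1)}^2\le\E[g(g-1)]\le8q\E[f]^2 .
\]
This suffices if $\E[f]\le2/3$. Otherwise~\eqref{eq:size} gives $2/3<w(T)+D\le1/2+6\sqrt D+D$, so $D=\Omega(1)$. As $D\le\E[1-f]$, we get $\var(f)=\Omega(1)$, and the bound $\norm{g-\min(g,1)}^2\le D$ suffices. \qed

\subsection{Proof of Theorem~\ref{thm:var}}
Keep the notation $g,e,D$ above, and put $\Delta=\Delta(f)$, $\mu=\E[f]$ and $\lambda=w(T)$. By Theorem~\ref{thm:main}, $D\le3\Delta\le3\eps\mu$. Hence $\lambda=(1+o(1))\mu$, and $\lambda=o(1)$ by~\eqref{eq:size}.

Let $u=(g-1)_+$, so that $\norm u^2\le D$. For every zoom $i$ we have $0\le u\le g_{T\setminus\{i\}}$, and so $0\le\mu_i(u)\le2q\lambda=o(1)$. Theorem~\ref{thm:level} gives $\norm{Pu}^2=o(\Delta)$. Wherever $u\ne0$ we have $e\le-u$. Thus
\[
\norm u^2\le-\inner eu=-\inner{e-Pe}u-\inner e{Pu}\le\sqrt\Delta\,\norm u+o(\Delta),
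\]
which implies $\norm u^2\le(1+o(1))\Delta\le(1+o(1))\eps\lambda$.

Since $p'/p$ and $r'/r$ tend to $1$ and $p,r\le\rho$, inequality~\eqref{eq:overlap} gives
\[
(2+o(1))\norm u^2\ge w(\X)^2+w(\W)^2-\rho\lambda\ge\lambda^2/2-\rho\lambda .
\]
Therefore $\lambda\le(4+o(1))\eps+2\rho$. As $\var(f)\le\mu$, the theorem follows. \qed

\subsection{Linear Relations}
We turn to Theorem~\ref{thm:int}. The following construction is a version of the switching sets used in the study of Cameron--Liebler classes, built from the rank-metric codes of~\cite{Del}.

Let $2\le a\le b$ with $a\le\ell$ and $b\le m$. Identify $V$ with $V_0\oplus A\oplus\F_{q^b}\oplus V_1$, where $\dim V_0=\ell-a$ and $A$ is a copy of an $a$-dimensional $\F_q$-subspace of $\F_{q^b}$. For $\gamma\in\F_{q^b}$ and $t\in\{0,1\}$ let
\[
L_{\gamma,t}=V_0\oplus\{(v,\gamma v+tv^q):v\in A\}.
\]
For either value of $t$, a vector of $V_0$ lies in all of the $L_{\gamma,t}$. A vector of $V_0\oplus A\oplus\F_{q^b}$ with nonzero $A$-coordinate lies in exactly one of them, and the other vectors lie in none. Hence
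\begin{equation}\label{eq:relation}
\sum_\gamma h(L_{\gamma,0})=\sum_\gamma h(L_{\gamma,1})\qquad\text{for all }h\in J_{\le1}.
\end{equation}
An equation $\gamma v=v^q$ has at most $q$ solutions, so any two of these $2q^b$ subspaces are at distance $a$ or $a-1$.

We use~\eqref{eq:relation} twice. Write $\fr y$ for the distance from $y\in\mathbb R$ to $\Z$.

\begin{lemma}\label{lem:const}
Let $h\in J_{\le1}$ and $E=\E\fr h^2$. For every zoom $i$ there is $a_i\in[-\frac12,\frac12]$ with $\mu_i(\fr{h-a_i}^2)=O(q^4E)$.
\end{lemma}
\begin{proof}
By duality let $i=x$ be a point. Take $a=b=2$, with coordinates chosen so that $x$ lies in exactly one subspace on each side of~\eqref{eq:relation}. Apply a random element of the stabilizer of $x$ in $\mathrm{GL}(V)$.

The two subspaces $L,L'$ through $x$ now form a random edge of the Grassmann graph on $\sqbinom{V/x}{\ell-1}$. Each of the other $2q^2-2$ subspaces is uniform among those not containing $x$, so the mean of $\fr h^2$ on it is at most $2E$. By Cauchy--Schwarz, $\E\fr{h(L)-h(L')}^2=O(q^4E)$.

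Apply~\eqref{eq:poincare} in this graph to $\exp(2\pi\sqrt{-1}\,h)$. It gives the same bound, up to a constant, for independent $L,L'\supseteq x$. Fix an $L'$ that is at least as good as average, and take $a_x\equiv h(L')\pmod1$.
\end{proof}

\begin{lemma}\label{lem:far}
Suppose $m\ge\max(\ell,36)$, and let $k=2q^{12}$. There are random subspaces $L_1,\dots,L_k$, each uniformly distributed, and signs $s_1,\dots,s_k$, such that $\sum_js_jh(L_j)=0$ for all $h\in J_{\le1}$. Moreover, for $j\ne j'$ and every real function $y$,
\[
\big|\E[y(L_j)y(L_{j'})]\big|\le\norm{Py}^2+\tfrac12k^{-3/2}\norm y^2 .
\]
\end{lemma}
\begin{proof}
Take $b=12$ and $a=\min(\ell,12)$, and apply a random element of $\mathrm{GL}(V)$ to~\eqref{eq:relation}. The expectation equals $\inner y{\mathrm A_dy}$ for some $d\in\{a-1,a\}$.

In the walk $\mathrm U_d$, the probability that $L\cap L'\ne I$ is at most $[d]^2/[m+d]\le q^{d-m}\le q^{-24}$. So $\mathrm A_d-\mathrm U_d$ has operator norm at most $2q^{-24}$. Either $d\ge11$ or $\ell-d\le1$, and in both cases Fact~\ref{fact:eig} shows that $\mathrm U_d$ has norm at most $q^{-22}$ on $J_{\le1}^\perp$. Thus $\mathrm A_d$ has norm at most $2q^{-22}\le\frac12k^{-3/2}$ on $J_{\le1}^\perp$.
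\end{proof}

\subsection{Proof of Theorem~\ref{thm:int}}
The main step is the following halving lemma.

\begin{lemma}\label{lem:halve}
There is an absolute constant $K_1$ such that the following holds if $m\ge\max(\ell,36)$. Let $h\in J_{\le1}$ and suppose $E=\E\fr h^2\le q^{-K_1}$. Then there is $u\in J_{\le1}$ with $\norm u^2\le q^{K_1}E$ and $\E\fr{h-u}^2\le E/2$.
\end{lemma}
\begin{proof}
Let $\tau=q^{-K_0}$, where $K_0$ is a large absolute constant, and let $K_1$ be large compared with $K_0$.

\emph{Step 1: correcting the zooms.} Take the $a_i$ from Lemma~\ref{lem:const}, and let $S=\{i:|a_i|>\tau\}$ and $s=w(S)$. The event $B=\{\fr h>\tau/2\}$ has probability at most $4E/\tau^2$. By Markov's inequality, $\mu_i(1_B)\ge1/2$ for $i\in S$. By~\eqref{eq:pairs},
\[
s/2\le\E[1_Bg_S]\le\sqrt{\Pr[B]\,(s+2qs^2)},
\]
and hence $s\le8\Pr[B]\le32E/\tau^2$.

Put $u_1=\sum_{i\in S}a_i\xi_i$, so that $\norm{u_1}^2\le\E[g_S^2]\le2s$. Let $z\equiv h-u_1\pmod1$ take values in $[-\frac12,\frac12]$. Fix any zoom $i$ and condition on $\xi_i=1$. Except with probability $2qs$, we have $\xi_j=0$ for all $j\in S\setminus\{i\}$. In that case $|z|\le\tau+\fr{h-a_i}$, whether or not $i\in S$. Therefore
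\[
\mu_i(z^2)\le2\tau^2+O(q^4E)+qs\le3\tau^2\quad\text{for all }i,\qquad\text{and}\qquad \norm z^2\le E+3\tau^2s\le97E .
\]

\emph{Step 2: the third moment of $z$ is small.} Let $y=|z|^{3/2}$ and $\sigma=\norm{Py}$. Then $0\le\mu_i(y)\le(3\tau^2)^{3/4}\le\tau$ for all $i$, and $q^2\sigma^2\le97q^2E\le\tau^2$. By H\"older's inequality and Lemma~\ref{lem:fourth},
\[
\sigma^2=\inner y{Py}\le\norm y_{4/3}\norm{Py}_4\le(97E)^{3/4}\cdot O(\tau^2\sigma^2)^{1/4},
\]
so $\sigma^2=O(\tau^{2/3}E)$.

Take $L_1,\dots,L_k$ from Lemma~\ref{lem:far}. Since $z$ is congruent to a degree $1$ function,
\[
N=\sum_js_jz(L_j)
\]
is always an integer. As $|z(L_1)|\le1/2$, this implies $|z(L_1)|\le\sum_{j\ne1}|z(L_j)|$. By convexity, $y(L_1)\le k^{1/2}\sum_{j\ne1}y(L_j)$. Multiplying by $y(L_1)$ and taking expectations gives $\norm y^2\le k^{3/2}\sigma^2+\frac12\norm y^2$. Thus
\[
\E|z|^3=\norm y^2=O(k^{3/2}\tau^{2/3}E).
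\]

\emph{Step 3: $z$ is close to degree $1$.} Let $v=z-Pz$, so that $N=\sum_js_jv(L_j)$. Lemma~\ref{lem:far} gives $\E[N^2]\ge(k-\frac12k^{1/2})\norm v^2\ge\norm v^2$. Since $N$ is an integer,
\[
\norm v^2\le\E[N^2]\le\E|N|^3\le k^3\,\E|z|^3=O(k^{9/2}\tau^{2/3}E).
\]
This is at most $E/2$ for large $K_0$. Take $u=u_1+Pz$. Then $h-u\equiv v\pmod1$ and $\norm u^2=O(E/\tau^2)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
If $\min(\ell,m)=1$, then every function has degree $1$. So by duality assume $2\le\ell\le m$, and put $\Delta=\Delta(f)$.

Suppose first that $m<36$, so $n\le70$. Writing $Pf=\E[f]+\sum_xc_x\xi_x$ with $\sum c_x=0$, we find $\mu_x(f)-\E[f]=(1-p')c_x$. So the values of $f-Pf$ are rational, with a common denominator of size $q^{O(1)}$. There are $q^{O(1)}$ subspaces, and hence $\Delta=0$ or $\Delta\ge q^{-O(1)}$. For large $K$ we conclude that $f\in\Lambda$.

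Now let $m\ge36$. As $\E\fr{Pf}^2\le\Delta$, we can apply Lemma~\ref{lem:halve} repeatedly, starting from $Pf$. The corrections have norms at most $(q^{K_1}2^{-j}\Delta)^{1/2}$ for $j=0,1,\dots$. So the corrected functions converge to an element of $\Lambda$ within distance $4(q^{K_1}\Delta)^{1/2}$ of $Pf$.

Let $g$ be a closest element of $\Lambda$ to $f$, and let $e=f-g$. Then $\norm e^2\le(1+16q^{K_1})\Delta\le cq^{-2}$ for large $K$. Since $g\pm\xi_i\in\Lambda$, we have $|\mu_i(e)|\le1/2$ for all $i$. Corollary~\ref{cor:gap} completes the proof.
\end{proof}

\section{Discussion and Open Problems}
Over $\F_2$, Theorem~\ref{thm:main} is optimal up to the value of $C_2$. For general $q$ we have not determined how $C_q$ grows, because Lemma~\ref{lem:coarse} gives no explicit bound. One would like Theorem~\ref{thm:main} with $C_q=O(q^2)$ for all $n\ge5$. We prove this only when $\E[f]\le cq^{-2}$. The full statement would contain Theorem~\ref{thm:exact} with $n_q=5$; see~\cite{Fil26,FI26} for the status of that problem. Theorem~\ref{thm:int} reduces the question, up to a threshold polynomial in $q$, to one about elements of $\Lambda$ that are Boolean on most inputs.

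We have not tried to optimize the exponent $K$. It would also be interesting to know whether Theorem~\ref{thm:int} extends to degree $d$.

\appendix
\section{Missing Proofs}
\subsection{Proof of Lemma~\ref{lem:fourth}}\label{sec:fourth}
As in~\cite{EKL}, we work in the bilinear scheme. Write $V=A\oplus B$ with $\dim B=m$. The \emph{chart} $\{L:L\cap B=0\}$ consists of the graphs of linear maps $M\colon A\to B$. In any Grassmann scheme, a chart has measure at least $\prod_{j\ge1}(1-q^{-j})\ge1/4$. A random element of a random chart is uniform, so it suffices to bound the fourth moment on each chart.

On the chart write $h=h_0+F$, where $h_0$ is constant and $F$ has mean $0$. Then $|h_0|\le2\norm h$ and $\sigma^2:=\E_M[F^2]\le4\norm h^2$. Each $\xi_x$ restricts to $0$ or to a function $1_{Mv=v'}$. Hence $\widehat F$ is supported on the rank one tensors $v\otimes\phi\in A\otimes B^*$, whose characters are functions of $\phi(Mv)$.

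For $v$ and $\phi$ nonzero and taken up to scalars, let
\[
F_v=\E[F\mid Mv],\qquad F^\phi=\E[F\mid\phi\circ M],\qquad F_v^\phi=\E[F\mid\phi(Mv)].
\]
Each of these three families is an orthogonal decomposition of $F$.

Fixing $Mv$ or $\phi\circ M$ amounts to intersecting the chart with a zoom $i$. The intersection is a chart of that zoom, so it has relative measure at least $1/4$ in it. By Claim~\ref{claim:link} and Cauchy--Schwarz, the mean of $h$ on it differs from $\mu_i(h)$ by at most $2\sqrt{2q}\norm h$. So $F_v$ and $F^\phi$ are bounded in absolute value by $\Gamma=\tau+5\sqrt q\norm h$. The same holds for $F_v^\phi$, which is an average of $F_v$.

Now $\E[F^4]=\sum_\beta|\widehat{F^2}(\beta)|^2$, and only $\beta$ of rank at most $2$ contribute.
\begin{itemize}
\item The term $\beta=0$ contributes $\sigma^4$.
\item A tensor of rank $2$ is an ordered sum of two rank one tensors in $q(q+1)$ ways. By Cauchy--Schwarz, these terms contribute at most $q(q+1)\sigma^4$.
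\item If $\beta=v\otimes\phi$ is a sum of two rank one tensors, then both have the factor $v$ or both have the factor $\phi$. So $\widehat{F^2}(\beta)$ is the coefficient at $\beta$ of $(F_v)^2+(F^\phi)^2-(F_v^\phi)^2$. These terms contribute at most
\[
3\Big(\sum_v\E[(F_v)^4]+\sum_\phi\E[(F^\phi)^4]+\sum_{v,\phi}\E[(F_v^\phi)^4]\Big)\le9\Gamma^2\sigma^2 .
\]
\end{itemize}
Altogether $\E_M[h^4]\le8h_0^4+8\E[F^4]=O(\tau^2\norm h^2+q^2\norm h^4)$. \qed

\subsection{Proof of Proposition~\ref{prop:tight}}
Fix $q$, let $n=2\ell\to\infty$, and note that $p=r=(1+o(1))\rho$. Implied constants here may depend on $q$ and on the other fixed parameters. The number of subspaces through a point is much larger than $1/p$.

\emph{The constant $2$.} Fix $a\ge0$ and $b\ge1$, and take distinct points $x_1,\dots,x_a,y_1,\dots,y_b$. Let $f=1$ on all subspaces that contain some $x_j$. For each $j$, also let $f=1$ on half (rounded down) of the subspaces that contain $y_j$ and none of the other chosen points. Let $f=0$ elsewhere. Comparing $f$ with $\sum\xi_{x_j}+\frac12\sum\xi_{y_j}$ gives
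\[
\Delta(f)\le(b/4+o(1))p,\qquad\text{while}\qquad\var(f)=(a+b/2+o(1))p .
\]
Suppose $g\in\Lambda$ and $\norm{f-g}^2\le bp$. Then $\norm g^2=O(p)$. By Claim~\ref{claim:link} and integrality, $g$ is constant on a $1-O(p)$ fraction of the subspaces through each $y_j$. So $\norm{f-g}^2\ge(b/2-o(1))p$. As $\Lambda$ is closed under $g\mapsto1-g$, the same bound holds for $1-f$.

Thus the constant $2$ cannot be decreased. In the notation of Theorem~\ref{thm:FLM}, these examples force $\delta\ge2\eps-o(1)$ for every rational $\eps=b/(4a+2b)\in(0,\frac12]$.

\emph{The second-order term.} Take a point $x$ and a set $\X$ of $\lfloor1/(4p)\rfloor$ other points, so that $1/5\le w(\X)\le1/4$. At most a quarter of the subspaces through $x$ contain a point of $\X$. Let $f$ be the indicator of half (rounded down) of the subspaces through $x$, including all of these.

With $u=P(f-\xi_x/2)$ we have $\Delta(f)=p/4-\norm u^2$. Also
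\[
\inner u{g_\X}=\tfrac12|\X|pp'\ge\tfrac13p\,w(\X),\qquad\norm{g_\X}^2\le2w(\X).
\]
By Cauchy--Schwarz, $\norm u^2\ge p^2/90$.

If $T\subseteq\{x\}$, then $\norm{f-g_T}^2\ge p/2-o(p^2)$. If $T$ contains a zoom $i\ne x$, then $\norm{f-g_T}^2\ge\E[\xi_i(1-\xi_x)]\ge p/2$. By~\eqref{eq:size}, $1-f$ is at distance $\Omega(1)$ from every $g_T$. So the least possible squared distance is at least
\[
p/2-o(p^2)\ge2\Delta(f)+p^2/50\ge2\Delta(f)+\Delta(f)^2/4 .
\]
Here $\Delta(f)\to0$, and $\Delta(f)>0$ by Theorem~\ref{thm:main}.

\emph{The constant $4$.} Fix $k$. Let $T$ consist of the points $\mathsf{span}(e_1+e_{1+j})$ and the hyperplanes $\{v:v_1+v_{k+1+j}=0\}$, for $1\le j\le k$, and let $f=\min(g_T,1)$. None of the points lies in any of the hyperplanes. The points are linearly independent, and so are the functionals defining the hyperplanes. Hence $\Pr[g_T\ge3]=O(p^3)$, and
\[
\var(f)=(2k+o(1))p,\qquad\Delta(f)\le\norm{f-g_T}^2=(k(k-1)+o(1))p^2 .
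\]
So $\eps=kp/2$ is admissible, and $\var(f)/(\eps+\rho)\to4k/(k+2)$. Now let $k\to\infty$.

\emph{The coefficient $\eta$.} Let $e$ be the indicator of an $\eta$ fraction (rounded down) of the subspaces through a point $x$. For $i\ne x$ we have $\mu_i(e)\le2qp\le\eta$. On the other hand,
\[
\norm{Pe}^2\ge\inner e{\xi_x}^2/p=(\eta-o(1))\norm e^2,
\]
and $\norm e^2\to0$. \qed

\end{document}
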